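\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Fq}{\bbF_q}
\newcommand{\Fqbar}{\overline{\bbF}_q}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}

\title[Cohen--Lenstra heuristics for superelliptic curves]{A short proof of the Cohen--Lenstra and zeta vanishing theorems for superelliptic curves over finite fields}
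\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim determined the distribution of the $\ell$-parts of the class groups of the curves $y^d=f(t)$ over large finite fields, and showed that few of their zeta functions vanish at a given point. We give short proofs of both theorems. Unitary big monodromy is replaced by one relation in a surface group. The bound on Betti numbers, usually taken from the stability theorem of Ellenberg--Venkatesh--Westerland, is proved directly by filtering the Salvetti complex. We obtain the first theorem for every prime $\ell\nmid 2d$, and the second with a larger exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite extension $L$ of $\Fq(t)$, let $\Cl_L$ be the class group of the integral closure of $\Fq[t]$ in $L$, and let $(\Cl_L)_\ell$ be its $\ell$-primary part. Cohen and Lenstra \cite{CL84} predicted that, for odd $\ell$, a finite abelian $\ell$-group is the $\ell$-class group of an imaginary quadratic number field with frequency inversely proportional to its number of automorphisms. Ellenberg, Venkatesh, and Westerland \cite{EVW16} proved a version of this for the curves $y^2=f(t)$, with $\deg f$ tending to infinity before $q$ does. Kim \cite{Kim26} extended their theorem to the curves $y^d=f(t)$. We give a short proof of Kim's theorem in the following form.

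\begin{theorem}\label{thm:CL}
Let $d\geq2$, let $\ell\nmid 2d$ be a prime, and let $R=\bbZ_\ell[\zeta]/(1+\zeta+\dots+\zeta^{d-1})$. Let $\mathcal L$ be the set of isomorphism classes of $R$-modules of finite cardinality, and for $A\in\mathcal L$ put
\[
\mu(A)=\frac{C_{d,\ell}}{|\Aut_R(A)|},\qquad C_{d,\ell}=\Big(\sum_{X\in\mathcal L}\frac1{|\Aut_R(X)|}\Big)^{-1}.
\]
Let $\mathfrak S_n$ be the set of isomorphism classes of extensions $\Fq(t)[y]/(y^d-f)$ of $\Fq(t)$, with $f\in\Fq[t]$ squarefree of degree $n$. Then
\[
\nu_{n,q}(A):=\frac{|\{L\in\mathfrak S_n:(\Cl_L)_\ell\cong_R A\}|}{|\mathfrak S_n|}\longrightarrow\mu(A)
\]
as $\min(n,q)\to\infty$ with $\gcd(n,d)=1$, $q\equiv1\pmod d$, and $\ell\nmid q(q-1)$. In particular, under the same restrictions, $\delta^+(q)=\limsup_n\nu_{n,q}(A)$ and $\delta^-(q)=\liminf_n\nu_{n,q}(A)$ both tend to $\mu(A)$ as $q\to\infty$.
\end{theorem}

The last assertion, for $d\geq3$ and all but finitely many $\ell$, is \cite[Theorem 1.0.4]{Kim26}.

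As in \cite{EVW16,Kim26}, surjections $\Cl_L\to A$ are counted by the $\Fq$-points of a finite \'etale cover $X_n$ of configuration space. The trace formula then needs two inputs: the number of geometric components defined over $\Fq$, and a bound on Betti numbers that is uniform in $n$. Kim obtains the first from a Witt-type theorem for Hermitian modules and a unitary big monodromy theorem, which rests on Venkataramana's arithmeticity theorem, strong approximation, and an induction by clutching. The second comes from the homological stability theorem \cite[Theorem 6.1]{EVW16}. We use none of these results, and prove both inputs directly.
\begin{itemize}
\item Since $\ell\nmid q-1$, every $\Fq$-point lies on the locus $Y_n\subseteq X_n$ where the Weil pairing pushes forward to zero. The relation between the boundary loops and the handles of a surface shows that $Y_n$ is geometrically connected for large $n$ (Proposition \ref{prop:connected}).
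\item The Salvetti complexes of the braid groups, taken together, form a free algebra. Sorting its monomials by their last letter bounds the Betti numbers by a short induction (Proposition \ref{prop:betti}).
\end{itemize}
Beyond textbook facts on groups and Jacobians, the proof of Theorem \ref{thm:CL} quotes only the Salvetti complex \eqref{eq:salvetti}, the comparison between characteristics \eqref{eq:comparison}, the trace formula with Deligne's bounds, and the identity \eqref{eq:CL} of Cohen and Lenstra.

Both steps draw on earlier ideas. The lifting invariant of Lemma \ref{lem:lifting} goes back to Conway--Parker and Fried--V\"olklein \cite{FV91} and was developed in \cite{EVW12,Woo21}. The pushforward of the Weil pairing was studied by Lipnowski, Sawin, and Tsimerman \cite{LST20}, and Liu \cite{Liu22} identified a generalization of it with the lifting invariant. Liu and Willyard \cite{LW25} combined these invariants with Hurwitz stacks and the stable homology theorem of Landesman and Levy \cite{LL25} to compute moments for imaginary extensions with any Galois group, even for fixed large $q$. Their average is over all ramification types rather than over $\mathfrak S_n$. Compared with that route, we need no moduli stack, no algebraic theory of the lifting invariant and its Galois action, and no classification of all the components.

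The operator $U$ of Lemma \ref{lem:U} is from \cite[Lemma 3.5]{EVW16}; see also \cite[Proposition A.3.1]{EL23}. Proving stability through a vanishing line for a cofiber is the approach of \cite{RW20,LL25}, and Ellenberg and Shusterman \cite{ES26} prove a related explicit vanishing theorem with the spectral sequence of \cite{EVW16}. The free algebra is the cobar complex of \cite{ETW17}, and our filtration is of the kind used in \cite{DPS01}. Ma \cite{Ma26} uses block filtrations on cones of this complex to turn a known stability statement into much sharper ranges than ours. Here a one-sided filtration gives the required bound from scratch, without arc complexes or derived module theory.

Ellenberg, Li, and Shusterman \cite{ELS20} counted points on twists of Hurwitz schemes to show that few hyperelliptic zeta functions vanish at a given point. Kim's second theorem extends this to superelliptic curves. It too follows from our point count.

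\begin{theorem}\label{thm:zeta}
Let $d\geq2$, let $q_0\equiv1\pmod d$ be a prime power, and let $s\in\bbC$. Let $Q_{n,q}$ be the set of squarefree polynomials of degree $n$ over $\Fq$, and let $Z_{C_f}(T)$ be the zeta function of the smooth projective model $C_f$ of $y^d=f(t)$. As $q\to\infty$ through powers of $q_0$,
\[
\limsup_{n\to\infty}\frac{|\{f\in Q_{n,q}:Z_{C_f}(q^{-s})=0\}|}{|Q_{n,q}|}\ll q^{-1/(12d+8)}.
\]
\end{theorem}

In \cite[Theorem 1.0.6]{Kim26} the exponent is $1/((138d+62)(d-1))$, and $n$ is prime to $d$ or divisible by $d$. Kim's classification of the orbits of the Burau representation is replaced here by Lemma \ref{lem:prime}.

Section \ref{sec:orbits} treats braid orbits, Section \ref{sec:betti} bounds Betti numbers, and Section \ref{sec:components} proves connectedness. Section \ref{sec:count} combines these in a point count, from which Sections \ref{sec:CL} and \ref{sec:zeta} deduce the two theorems.

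\subsection{Notations}
Throughout, $d$, $\ell$, and $R$ are as in Theorem \ref{thm:CL}, and $A$ is an $R$-module of finite cardinality. The element $1-\zeta$ is a unit of $R$, since $R/(1-\zeta)=\bbZ_\ell/d=0$. We also write $\langle\zeta\rangle$ for a cyclic group of order $d$. It acts on $y^d=f(t)$ by multiplying $y$ by a chosen primitive $d$th root of unity, and hence acts on divisors. The choice does not matter, because $\mu$ is invariant under the automorphisms of $R$. The sum $1+\zeta+\dots+\zeta^{d-1}$ kills the Jacobian, as it factors through $\operatorname{Pic}^0(\mathbb P^1)=0$. Thus the $\ell$-adic Tate module is an $R$-module. The symbols $\Sur$ and $\Aut$ refer to $R$-linear maps.

\section{Braid orbits of tuples in \texorpdfstring{$A\rtimes\bbZ/d\bbZ$}{A x Z/dZ}}\label{sec:orbits}

Let $G=A\rtimes\langle\zeta\rangle$ and let $c$ be the coset $A\zeta$. The elements of $c$ have order $d$ and generate $G$. Conjugation by $a\in A$ multiplies each of them on the left by $(1-\zeta)a$, so $A$ acts simply transitively on $c$. Moreover, if $g,h\in c$ lie in a subgroup $H$, then they are conjugate in $H$. Indeed, $H\cap A$ is then an $R$-submodule, so it contains $(1-\zeta)^{-1}(hg^{-1})$.

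The braid group $B_n$ acts on $c^n$ on the right, its $i$th generator replacing the entries $(g,h)$ in positions $i,i+1$ by $(ghg^{-1},g)$. Put $M_n=c^n/B_n$. Concatenation makes $M=\bigsqcup_{n\geq0}M_n$ a monoid with generators $[g]$, $g\in c$. For $w=[g_1]\cdots[g_n]$, the product $\pi(w)=g_1\cdots g_n$ and the subgroup $\langle w\rangle=\langle g_1,\dots,g_n\rangle$ are well defined. Writing ${}^gw$ for the entrywise conjugate of $w$, we have
\begin{equation}\label{eq:moves}
[g]\,w={}^gw\,[g],\qquad w\,[g]=[\pi(w)g\pi(w)^{-1}]\,w.
\end{equation}
By the first identity, an entry can be moved unchanged to the left or right, at the cost of conjugating the entries that it passes. By the second, the elements $z_g=[g]^d$ are central in $M$.

\begin{lemma}\label{lem:z}
If $w\in M$ and $g,h\in c\cap\langle w\rangle$, then $z_gw=z_hw$.
\end{lemma}
\begin{proof}
Let $k$ be an entry of a tuple representing $w$, and write $w=[k]w'$. For every $g\in c$ we have $z_gw=[k]z_gw'=z_{kgk^{-1}}w$. These entries $k$ generate $\langle w\rangle$, in which $g$ and $h$ are conjugate.
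\end{proof}

\begin{definition}
Let $m=m(A)$ be the least integer such that every element of $M_m$ has the form $[g]^{d+1}w'$ with $g\in c$ and $w'\in M$.
\end{definition}

A tuple of length $d|A|+1$ has $d+1$ equal entries, which can be moved to the left. Hence $d<m\leq d|A|+1$. By the definition of $m$,
\begin{equation}\label{eq:factor}
\text{every $w$ of length at least $m$ equals $z_gw'$ for some $g,w'$ with $g\in\langle w'\rangle=\langle w\rangle$.}
\end{equation}

\begin{lemma}\label{lem:U}
Let $U=\sum_{g\in c}z_g$, a central element of $\bbQ[M]$. Then $M_n\subseteq U\bbQ[M]$ for $n\geq m$.
\end{lemma}
\begin{proof}
Let $w\in M_n$ and use descending induction on $H=\langle w\rangle$. Write $w=z_gw'$ as in \eqref{eq:factor}. By Lemma \ref{lem:z},
\[
Uw'=|c\cap H|\,w+\sum_{h\in c\setminus H}z_hw'.
\]
Each term of the last sum generates a group larger than $H$, and so lies in $U\bbQ[M]$.
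\end{proof}

Let $\widetilde G$ be the group with generators $\tilde g$, for $g\in c$, and relations
\[
\tilde g^{\,d}=1,\qquad \tilde g\,\tilde h\,\tilde g^{-1}=\widetilde{ghg^{-1}}.
\]
Let $K$ be the kernel of the surjection $\widetilde G\to G$. The \emph{lifting invariant} of $w=[g_1]\cdots[g_n]$ is $\tilde\pi(w)=\tilde g_1\cdots\tilde g_n\in\widetilde G$.

\begin{lemma}[{cf. \cite{FV91,Woo21}}]\label{lem:lifting}\leavevmode
\begin{enumerate}
\item The group $K$ is central in $\widetilde G$ and is killed by $|A|$.
\item For all large $n$, the map $\tilde\pi$ is injective on $M_n^*=\{w\in M_n:\langle w\rangle=G\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Conjugation by an element of $\widetilde G$ permutes the generators as its image in $G$ permutes $c$. So $K$ is central and all the generators are conjugate. It follows that $\widetilde G^{\mathrm{ab}}=\langle\zeta\rangle$ and that $K$ lies in the commutator subgroup. The transfer to the abelian subgroup $K\times\langle\tilde\zeta\rangle$ therefore kills $K$. This subgroup has index $|A|$, so on the central subgroup $K$ the transfer is $k\mapsto k^{|A|}$.

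(2) By Lemma \ref{lem:z}, every $z_g$ acts on $M^*=\bigsqcup_nM_n^*$ as $z=z_\zeta$ does. By \eqref{eq:factor}, the map $z:M^*_{n-d}\to M^*_n$ is surjective for $n\geq m$. These sets are finite, so it is bijective for large $n$.

For $w,w'\in M^*$, write $w\sim w'$ if $z^iw=z^jw'$ for some $i,j\geq0$. The left multiplications by the $[g]$ on $M^*/{\sim}$ satisfy the relations of $\widetilde G$, so $\widetilde G$ acts on this set. Put $w_0=\prod_{g\in c}z_g\in M^*$. For $w\in M^*$ we have $ww_0=z^{|A|}w\sim w$, so $\tilde\pi(w)$ carries the class of $w_0$ to that of $w$. Hence, if $w,w'\in M^*_n$ have the same lifting invariant, then $z^iw=z^iw'$ for some $i$. For large $n$ this gives $w=w'$.
\end{proof}

\section{Betti numbers of Hurwitz spaces}\label{sec:betti}

Let $V$ be the $\bbQ$-vector space with basis $c$, so that $V^{\otimes n}$ is the permutation module of $B_n$ on $c^n$.

\begin{proposition}\label{prop:betti}
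Put $D_A=(2|A|)^{3m+1}$. Then $\dim H_i(B_n,V^{\otimes n})\leq D_A^{\,i}$ for all $n$ and all $i\geq1$.
\end{proposition}

We use the standard free resolution of $\bbZ$ over $\bbZ[B_n]$ \cite{Sal94,DS96}. It has one generator $\be_I$, of degree $|I|$, for each $I\subseteq\{1,\dots,n-1\}$. It shows that $H_*(B_n,V^{\otimes n})$ is the homology of the \emph{Salvetti complex} $\cS(n)=\bigoplus_IV^{\otimes n}\be_I$, with
\begin{equation}\label{eq:salvetti}
\partial(v\,\be_I)=\sum_{j\in I}(-1)^{|\{k\in I:k<j\}|}\sum_\tau\operatorname{sgn}(\tau)\,(v\hat\tau)\,\be_{I\setminus\{j\}}.
\end{equation}
Here $W_I$ denotes the group generated by the transpositions $(k,k+1)$ with $k\in I$, the permutation $\tau$ runs over the shortest representatives of $W_I/W_{I\setminus\{j\}}$, and $\hat\tau$ is the positive braid given by a reduced word for $\tau$.

Define a product on $\cS=\bigoplus_{n\geq0}\cS(n)$ by
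\[
(v\,\be_I)(v'\be_{I'})=(v\otimes v')\,\be_{I\cup(n+I')}\qquad(v\in V^{\otimes n}).
\]
By \eqref{eq:salvetti}, $\partial$ satisfies the Leibniz rule, and $H_0(\cS)=\bbQ[M]$. Cutting a tuple after each position not in $I$ shows that $\cS$ is the free associative algebra on the spaces
\[
E_p=V^{\otimes p}\,\be_{\{1,\dots,p-1\}}\subseteq\cS(p)\qquad(p\geq1).
\]
The space $E_p$ lies in degree $p-1$, and $\partial E_p\subseteq\sum_{0<j<p}E_jE_{p-j}$.

\begin{lemma}\label{lem:central}
We have $Ux=xU$ for all $x\in H_*(\cS)$.
\end{lemma}
\begin{proof}
Right multiplication by $z_g$ is induced by the embedding $B_n\to B_{n+d}$ on the first $n$ strands and the map $v\mapsto v\otimes g^{\otimes d}$. Left multiplication is induced by the embedding on the last $n$ strands and the map $v\mapsto g^{\otimes d}\otimes v$. The braid that moves the last $d$ entries unchanged to the front conjugates one embedding to the other. It sends $v\otimes g^{\otimes d}$ to $g^{\otimes d}\otimes v$, because $g^d=1$. The lemma follows, since inner automorphisms act trivially on group homology.
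\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:betti}]
Represent $U$ by the cycle $u=\sum_{g\in c}g^{\otimes d}\be_\emptyset$, and put $\cQ=\cS/u\cS=\bigoplus_n\cQ(n)$. Left multiplication by $u$ is injective on $\cS$, so there are exact sequences of right $\bbQ[M]$-modules
\begin{equation}\label{eq:les}
0\to\coker\big(U\mid H_i(\cS)\big)\to H_i(\cQ)\to\ker\big(U\mid H_{i-1}(\cS)\big)\to0.
\end{equation}
By Lemma \ref{lem:central}, right multiplication by $U$ kills the outer terms, so $U^2$ kills the middle term. By Lemma \ref{lem:U}, $M_{2m}=M_mM_m\subseteq U^2\bbQ[M]$. Hence
\begin{equation}\label{eq:kill}
H_i(\cQ)\cdot M_{2m}=0.
\end{equation}

We show by induction on $i$ that
\begin{equation}\label{eq:vanish}
H_i(\cQ(n))=0\qquad\text{for }n\geq n_i:=m+(2m+1)i.
\end{equation}
The case $i=0$ is Lemma \ref{lem:U}. Let $i\geq1$ and $n\geq n_{i-1}+2$. Since $n>d$, we may sort the monomials of both $\cS(n)$ and $\cS(n-d)$ by their last letter, which gives
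\[
\cQ(n)=\bigoplus_{p=1}^n\cQ(n-p)\otimes E_p
\]
as graded vector spaces. The sum $F_p$ of the first $p$ summands is a subcomplex, and
\[
H_i(F_p/F_{p-1})=H_{i-p+1}(\cQ(n-p))\otimes V^{\otimes p}.
\]
This is zero for $p>i+1$ by degree. For $2\leq p\leq i+1$ it is zero by induction, as $n-p\geq n_{i-1}-(p-2)\geq n_{i-p+1}$. Thus $H_i(F_1)$ surjects onto $H_i(\cQ(n))$. In other words,
\[
H_i(\cQ(n))=H_i(\cQ(n-1))\cdot\bbQ[M_1]\qquad\text{for }n\geq n_{i-1}+2.
\]
If $n\geq n_i$ we can apply this $2m$ times, and \eqref{eq:kill} gives \eqref{eq:vanish}.

By \eqref{eq:les} and \eqref{eq:vanish}, the map $U:H_i(\cS(n-d))\to H_i(\cS(n))$ is surjective for $n\geq n_i$. So for every $n$,
\[
\dim H_i(\cS(n))\leq\max_{n'<n_i}\dim\cS(n')\leq(2|A|)^{n_i}.
\]
Finally, $n_i\leq(3m+1)i$ for $i\geq1$.
\end{proof}

\section{Isotropic surjections from the homology of a superelliptic curve}\label{sec:components}

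Let $\Conf_n$ be the scheme of monic polynomials of degree $n$ with invertible discriminant. The space $\Conf_n(\bbC)$ is a $K(B_n,1)$. Fix a base point $f$, and let $C$ be the compact Riemann surface of $y^d=f(t)$. Let $x_1,\dots,x_n$ be standard loops around the roots of $f$, based near infinity, and identify $\zeta$ with the deck transformation that they define. Put
\[
\Phi=\langle x_1,\dots,x_n\mid x_1^d,\dots,x_n^d\rangle,\qquad x=x_1\cdots x_n,\qquad r=\gcd(n,d),\qquad e=d/r.
\]
The part of $C$ above a large disc has fundamental group $\Phi^0=\ker(\Phi\to\langle\zeta\rangle)$. It has $r$ boundary circles, each covering the boundary of the disc $e$ times. So $\Phi^0$ has standard generators $\alpha_j,\beta_j,\delta_1,\dots,\delta_r$ with
\begin{equation}\label{eq:surface}
\prod_j[\alpha_j,\beta_j]=\delta_1\cdots\delta_r,
\end{equation}
where each $\delta_i$ is conjugate to $x^e$ in $\Phi$, and the $\alpha_j,\beta_j$ give a symplectic basis of $H_1(C,\bbZ)$. The quotient of $\Phi$ by the normal closure of $x^e$ is $\pi_1(C)\rtimes\langle x_1\rangle$.

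Let $\Sigma_n$ be the set of tuples $\bg=(g_1,\dots,g_n)\in c^n$ that generate $G$ and satisfy $\pi(\bg)^e=1$. For $\bg\in\Sigma_n$, the homomorphism $x_i\mapsto g_i$ induces a $\zeta$-equivariant surjection $\phi_\bg:H_1(C,\bbZ)\to A$. Conversely, every such surjection comes from exactly one tuple with $g_1=\zeta$, by the semidirect product decomposition. Conjugating $\bg$ by $A$ does not change $\phi_\bg$, so we obtain a bijection
\begin{equation}\label{eq:fibre}
\Sigma_n/A\cong\Sur(H_1(C,\bbZ_\ell),A).
\end{equation}
This bijection carries the braid action to the monodromy action. Indeed, a braid acts on the $x_i$ through a compactly supported homeomorphism of the plane. Since the polynomials are monic, the family of curves is trivial near infinity, so the monodromy is the lift of this homeomorphism that is the identity there.

\begin{definition}
A tuple $\bg\in\Sigma_n$ is \emph{isotropic} if
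\[
\omega(\bg):=\sum_j\phi_\bg(\alpha_j)\wedge\phi_\bg(\beta_j)\in{\wedge}^2A
\]
is zero. Let $\Sigma_n^0$ be the set of isotropic tuples.
\end{definition}

The element $\omega(\bg)$ is the image of the fundamental class of $C$ in $H_2(A,\bbZ)=\wedge^2A$. In particular, it is invariant under $B_n\times A$.

\begin{proposition}\label{prop:connected}
There is an integer $N_A$, depending only on $d$ and $A$, such that for $n\geq N_A$ the set $\Sigma_n^0$ is nonempty and $B_n\times A$ acts transitively on it.
\end{proposition}
\begin{proof}
For $n\geq d|A|$, let $\bg$ consist of a block $(g,\dots,g)$ of length $d$ for each $g\in c$, followed by copies of $\zeta$. The map $x_i\mapsto g_i$ factors through the free product $P=\langle y_g\ (g\in c)\mid y_g^d\rangle$ by $x_i\mapsto y_{g_i}$, and $x^e$ maps to $y_\zeta^{ne}=1$. So $\bg\in\Sigma_n$, and $\pi_1(C)\to A$ factors through $\ker(P\to\langle\zeta\rangle)$. This kernel meets every conjugate of a free factor trivially, so it is free by Kurosh's theorem. A free group has $H_2=0$, so $\bg$ is isotropic.

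Now let $\bg$ be any isotropic tuple. Its product lies in $A\zeta^n$ and has trivial $e$th power. As $\zeta^n$ has order $e$ and $H^1(\langle\zeta^n\rangle,A)=0$, we may conjugate by $A$ to arrange that $\pi(\bg)=\zeta^n$. Then $\tilde\pi(\bg)=\tilde\zeta^nk$ for some $k\in K$. Define $\rho:\Phi\to\widetilde G$ by $x_i\mapsto\tilde g_i$. The element $\rho(x^e)=k^e$ is central, so \eqref{eq:surface} gives
\[
\prod_j[\rho(\alpha_j),\rho(\beta_j)]=k^{er}=k^d.
\]
The elements $\rho(\alpha_j),\rho(\beta_j)$ lie in the preimage of $A$ in $\widetilde G$. This preimage is a central extension of $A$ by $K$, so its commutator defines a homomorphism $\wedge^2A\to K$. The left side above is the image of $\omega(\bg)=0$. Thus $k^d=1$, and $k=1$ by Lemma \ref{lem:lifting}(1).

Every isotropic tuple is therefore $A$-conjugate to one with lifting invariant $\tilde\zeta^n$. For large $n$ these lie in a single braid orbit, by Lemma \ref{lem:lifting}(2).
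\end{proof}

\section{Counting rational points over \texorpdfstring{$\Fq$}{Fq}}\label{sec:count}

Let $q\equiv1\pmod d$ be a prime power with $\ell\nmid q$, and let $\epsilon\in\Fq^\times$. Lift $\epsilon$ and the chosen $d$th root of unity to roots of unity in the ring $\mathcal O$ of Witt vectors of $\Fq$. Over $\Conf_{n,\mathcal O}$, the equation $y^d=\epsilon f(t)$ defines a tame cyclic cover of $\mathbb P^1$ whose branch divisor is \'etale over the base. This is a smooth proper family of curves. Let $J$ be its Jacobian, and choose $k\geq1$ with $\ell^kA=0$. The sheaf
\[
X_n=\underline{\Sur}(J[\ell^k],A)
\]
is locally constant with finite stalks, so it is a finite \'etale cover of $\Conf_{n,\mathcal O}$. The inverse of the Weil pairing is a global section $\omega$ of $(\wedge^2J[\ell^k])(-1)$, equal to $\sum_j\alpha_j\wedge\beta_j$ in a symplectic basis. Let $Y_n\subseteq X_n$ be the open and closed subscheme of those $\phi$ for which $\phi_*\omega=0$ in $(\wedge^2A)(-1)$.

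We use the following comparison. If $Y\to\Conf_{n,\mathcal O}$ is finite \'etale, $\mathcal O\hookrightarrow\bbC$ is an embedding, and $\lambda>n$ is a prime not dividing $q$, then
\begin{equation}\label{eq:comparison}
H^i(Y_{\Fqbar},\bbF_\lambda)\cong H^i(Y(\bbC),\bbF_\lambda)\qquad\text{for all }i.
\end{equation}
For the pullback of $Y$ to ordered configuration space, which has a normal crossings compactification, \cite[Lemma 7.6 and Proposition 7.7]{EVW16} give such an isomorphism equivariantly for $S_n$. Taking invariants gives \eqref{eq:comparison}.

\begin{theorem}\label{thm:count}
Suppose that $n\geq N_A$ and $\sqrt q\geq2D_A$. If $Y$ is a variety over $\Fq$ that becomes isomorphic to $Y_n$ over $\Fqbar$, then
\[
\left|\frac{|Y(\Fq)|}{q^n}-1\right|\leq\frac{2D_A}{\sqrt q}.
\]
\end{theorem}
\begin{proof}
Embed $\mathcal O$ in $\bbC$ so that $\zeta$ becomes the deck transformation of Section \ref{sec:components}. Over $\bbC$ we can absorb $\epsilon$ into $y$, and the Weil pairing is the intersection form up to sign. By \eqref{eq:fibre}, $Y_n(\bbC)$ is the covering space of $\Conf_n(\bbC)$ attached to the $B_n$-set $\Sigma^0_n/A$. It is nonempty and connected by Proposition \ref{prop:connected}. Its rational homology is $H_*(B_n,\bbQ[\Sigma_n^0]^A)$, and $\bbQ[\Sigma^0_n]^A$ is a direct summand of $V^{\otimes n}$. So its $i$th Betti number is at most $D_A^{\,i}$, by Proposition \ref{prop:betti}.

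Choose a prime $\lambda>\max(n,q)$ such that $H^*(Y_n(\bbC),\bbZ)$ has no $\lambda$-torsion. The variety $Y$ is smooth of dimension $n$. By \eqref{eq:comparison} it is geometrically connected, and Poincar\'e duality gives
\[
\dim H_c^{2n-i}(Y_{\Fqbar},\bbQ_\lambda)=\dim H^i(Y_{\Fqbar},\bbQ_\lambda)\leq\dim H^i(Y_{\Fqbar},\bbF_\lambda)\leq D_A^{\,i}.
\]
In the Grothendieck--Lefschetz trace formula, $H_c^{2n}$ contributes $q^n$. By Deligne \cite{Del80}, the Frobenius eigenvalues on $H_c^{2n-i}$ have absolute value at most $q^{n-i/2}$. The other terms therefore contribute at most $q^n\sum_{i\geq1}(D_A/\sqrt q)^i\leq2D_Aq^{n-1/2}$ in absolute value.
\end{proof}

\section{The Cohen--Lenstra distribution for superelliptic function fields}\label{sec:CL}

The next lemma is a case of \cite[Theorem 6.11]{WW21}. We include a proof, which applies the argument of \cite[Lemma 8.2]{EVW16} to one factor of $R$ at a time.

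Write $R=\prod_jR_j$, where $R_j$ is a discrete valuation ring with uniformizer $\ell$ and residue field of size $\ell_j\geq3$. For every $R_j$-module $A$ of finite cardinality, we have the identity
\begin{equation}\label{eq:CL}
\sum_X\frac{|\Sur(X,A)|}{|\Aut(X)|}=\prod_{i\geq1}(1-\ell_j^{-i})^{-1},
\end{equation}
where $X$ runs over the isomorphism classes of such modules \cite[\S\S3--4]{CL84}; see also \cite[Theorem 6.2]{WW21}. The right side is less than $(1-\sum_{i\geq1}3^{-i})^{-1}=2$.

\begin{lemma}\label{lem:moments}
Let $\nu_1,\nu_2,\dots$ be probability measures on $\mathcal L$ with $\sum_X\nu_k(X)|\Sur(X,A)|\to1$ for every $A\in\mathcal L$. Then $\nu_k(A)\to\mu(A)$ for every $A\in\mathcal L$.
\end{lemma}
\begin{proof}
Passing to subsequences, we may assume that $\nu_k$ converges pointwise to some $\nu$, and must show that $\nu=\mu$.

For each $b\geq1$, all but finitely many $X\in\mathcal L$ surject onto one of the modules $R_j/\ell^b$ or $(R_j/\ell)^b$. The $\nu_k$-probability of surjecting onto a given module $A'$ is at most $(1+o(1))/|\Aut(A')|$. Taking $b$ large, we find for each $\eta>0$ a finite subset of $\mathcal L$ whose complement has $\nu_k$-measure at most $\eta$ for all large $k$. Also, $|\Sur(X,A)|^2\leq\sum_{A'\subseteq A^2}|\Sur(X,A')|$ has bounded mean as $k\to\infty$. By Cauchy--Schwarz, the complement contributes $O_A(\sqrt\eta)$ to the mean of $|\Sur(X,A)|$. Hence
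\begin{equation}\label{eq:limit}
\sum_X\nu(X)|\Sur(X,A)|=1\qquad\text{for all }A.
\end{equation}

In particular, $v(X)=\nu(X)|\Aut(X)|\leq1$. Equation \eqref{eq:limit} says that $\Theta v=1$, where $\Theta$ is the operator on bounded functions on $\mathcal L$ with matrix $\Theta_{A,X}=|\Sur(X,A)|/|\Aut(X)|$. It is the product of the analogous operators $\Theta_j$ acting on the $R_j$-component alone. Each $\Theta_j$ has nonnegative entries, diagonal entries $1$, and constant row sum less than $2$ by \eqref{eq:CL}. So $\|\Theta_j-\mathrm{id}\|<1$ for the supremum norm, and $\Theta$ is invertible. By \eqref{eq:CL} again, $\Theta$ sends the constant function $C_{d,\ell}$ to $1$. Thus $v=C_{d,\ell}$ and $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CL}]
By Kummer theory, each member of $\mathfrak S_n$ is given by exactly one equation $y^d=\epsilon f(t)$, where $f\in\Conf_n(\Fq)$ and $\epsilon$ runs over representatives of $\Fq^\times/(\Fq^\times)^d$. For $n\geq2$ there are $q^n-q^{n-1}$ choices of $f$.

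Fix $\epsilon$, and let $L$ and $J_f$ be the function field and Jacobian attached to $f$. As $\gcd(n,d)=1$, the curve has a single point at infinity, which is rational. So $\Cl_L=J_f(\Fq)$. Let $T$ be the $\ell$-adic Tate module of $J_f$ and let $F$ be the Frobenius endomorphism. Since $F-1$ is invertible on $T[1/\ell]$, the snake lemma gives an isomorphism of $R$-modules $(\Cl_L)_\ell\cong T/(F-1)T$. Hence $\Sur((\Cl_L)_\ell,A)$ is identified with the set of $\Fq$-points of $X_n$ above $f$.

If $\phi$ is such a point, then $\phi_*\omega\in(\wedge^2A)(-1)$ is Galois invariant. Frobenius acts on this group by $q^{-1}$, and $\ell\nmid q-1$, so $\phi_*\omega=0$. Thus $X_n(\Fq)=Y_n(\Fq)$. Applying Theorem \ref{thm:count} for each $\epsilon$, we obtain
\[
\sum_X\nu_{n,q}(X)|\Sur(X,A)|=1+O(D_A/\sqrt q)
\]
for $n\geq\max(N_A,2)$ and $\sqrt q\geq2D_A$, with an absolute implied constant. So Lemma \ref{lem:moments} applies along every sequence of allowed pairs $(n,q)$ with $\min(n,q)\to\infty$. This proves the first assertion, and the assertion about $\delta^\pm(q)$ follows from it.
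\end{proof}

\section{Vanishing of zeta functions at a fixed point}\label{sec:zeta}

For Theorem \ref{thm:zeta} we need only modules of prime order. For these, $m(A)$ is bounded independently of $\ell$.

\begin{lemma}\label{lem:prime}
If $|A|=\ell$, then $m(A)\leq2d+1$, and so $D_A\leq(2\ell)^{6d+4}$.
\end{lemma}
\begin{proof}
We first show that a nonconstant tuple of length at least $d+1$ is braid equivalent to one that begins with $\zeta$. Choose $d+1$ consecutive entries that are not all equal, and move two unequal ones to the ends of this block. The block is now $(h_0,\dots,h_d)$ with $h_0\neq h_d$, so $h_0\cdots h_{d-1}$ and $h_1\cdots h_d$ cannot both be trivial. We thus have a block $w$ of length $d$ whose product $b$ is a nonzero element of $A$.

The second identity of \eqref{eq:moves} moves the last entry $g$ of $w$ to the front as $bgb^{-1}$. Doing this $d$ times gives $w={}^bw$ in $M$. Since $b$ generates $A$, we have $w={}^aw$ for all $a\in A$. Choose $a$ so that ${}^aw$ has an entry $\zeta$, and move that entry to the front of the whole tuple.

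Now start with a tuple of length $2d+1$, and repeatedly split off an initial $\zeta$. Either this succeeds $d+1$ times, or at some stage the remainder is constant of length at least $d+1$. In both cases there are $d+1$ equal entries, which can be moved to the left.
\end{proof}

The rest of the argument follows the method of \cite{ELS20}.

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Write $q=q_0^k$ and $\alpha=q_0^s$. If $Z_{C_f}(q^{-s})=0$, then $\alpha^k$ is a root of the characteristic polynomial of the Frobenius endomorphism $F$ of the Jacobian $J_f$ of $C_f$. So we may assume that $\alpha$ is a nonzero algebraic integer. Define $x>0$ by $2(2x)^{6d+4}=\sqrt q$. For large $q$, Chebotarev's theorem provides a prime $\ell\in[x/2,x]$ that splits completely in $\bbQ(\alpha,e^{2\pi i/d})$ and is coprime to $2dq_0\alpha$. Let $a\in\bbF_\ell^\times$ be the reduction of $\alpha^k$ modulo a prime above $\ell$. As $\ell\equiv1\pmod d$, we have $R/\ell\cong\bbF_\ell^{d-1}$. So there are $d-1$ simple $R$-modules $A$, each of order $\ell$.

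Suppose that $Z_{C_f}(q^{-s})=0$. Then $J_f[\ell]/(F-a)J_f[\ell]$ is a nonzero $R$-module, and has a simple quotient $A$. Hence there are at least $\ell-1$ surjections $\phi:J_f[\ell]\to A$ with $\phi\circ F=a\phi$.

Fix $A$ and the leading coefficient $\epsilon$ of $f$. The pairs $(f,\phi)$ with $\phi\circ F=a\phi$ are the $\Fq$-points of the twist of $X_n$ obtained by letting Frobenius act on $A$ by $a$. Here $X_n=Y_n$, because $\wedge^2A=0$. Lemma \ref{lem:prime} and the choice of $\ell$ give $\sqrt q\geq2D_A$. By Theorem \ref{thm:count}, there are at most $2q^n$ such pairs when $n$ is large. Summing over $A$ and $\epsilon$, the proportion of $f\in Q_{n,q}$ with $Z_{C_f}(q^{-s})=0$ is at most
\[
\frac{2(d-1)q^n}{(\ell-1)(q^n-q^{n-1})}\leq\frac{4(d-1)}{\ell-1}\ll q^{-1/(12d+8)}.\qedhere
\]
\end{proof}

\begin{remark}
Kim also states the bound for the vanishing of some Dirichlet $L$-function $L(s,\chi_f^j)$ with $0<j<d$, where $\chi_f=(f/\cdot)_d$ is the power residue symbol. The product of these $L$-functions is the numerator of $Z_{C_f}(q^{-s})$ times the inverse Euler factors at infinity. Those factors equal $1$ if $\gcd(n,d)=1$, and otherwise can vanish only when $\operatorname{Re}s=0$. So Theorem \ref{thm:zeta} gives this form whenever $\operatorname{Re}s\neq0$, and for all $s$ when $n$ is restricted to be prime to $d$. Some restriction is necessary: if $d\mid n$ and the leading coefficient of $f$ is a $d$th power, then every $s$ with $q^s=1$ is a trivial zero.
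\end{remark}

\begin{thebibliography}{EVW16}

\bibitem[CL84]{CL84} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[DPS01]{DPS01} C. De Concini, C. Procesi, and M. Salvetti, \emph{Arithmetic properties of the cohomology of braid groups}, Topology 40 (2001), 739--751.

\bibitem[DS96]{DS96} C. De Concini and M. Salvetti, \emph{Cohomology of Artin groups}, Math. Res. Lett. 3 (1996), 293--297.

\bibitem[EL23]{EL23} J. S. Ellenberg and A. Landesman, \emph{Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields}, arXiv:2310.16286.

\bibitem[ELS20]{ELS20} J. S. Ellenberg, W. Li, and M. Shusterman, \emph{Nonvanishing of hyperelliptic zeta functions over finite fields}, Algebra Number Theory 14 (2020), 1895--1909.

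\bibitem[ES26]{ES26} J. S. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[ETW17]{ETW17} J. S. Ellenberg, T. Tran, and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[EVW12]{EVW12} J. S. Ellenberg, A. Venkatesh, and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, II}, arXiv:1212.0923 (withdrawn; cited for attribution only).

\bibitem[EVW16]{EVW16} J. S. Ellenberg, A. Venkatesh, and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016), 729--786.

\bibitem[FV91]{FV91} M. D. Fried and H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

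\bibitem[Kim26]{Kim26} H. J. Kim, \emph{Cohen--Lenstra heuristics and vanishing of zeta functions for superelliptic curves over finite fields}, arXiv:2610.16112.

\bibitem[Liu22]{Liu22} Y. Liu, \emph{Non-abelian Cohen--Lenstra heuristics in the presence of roots of unity}, arXiv:2202.09471.

\bibitem[LL25]{LL25} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[LST20]{LST20} M. Lipnowski, W. Sawin, and J. Tsimerman, \emph{Cohen--Lenstra heuristics and bilinear pairings in the presence of roots of unity}, arXiv:2007.12533.

\bibitem[LW25]{LW25} Y. Liu and K. Willyard, \emph{The imaginary case of the nonabelian Cohen--Lenstra heuristics}, arXiv:2507.21558.

\bibitem[Ma26]{Ma26} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\Fq[t]$}, arXiv:2611.23721.

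\bibitem[RW20]{RW20} O. Randal-Williams, \emph{Homology of Hurwitz spaces and the Cohen--Lenstra heuristic for function fields (after Ellenberg, Venkatesh, and Westerland)}, S\'eminaire Bourbaki, Ast\'erisque 422 (2020).

\bibitem[Sal94]{Sal94} M. Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. 1 (1994), 565--577.

\bibitem[Woo21]{Woo21} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021), article 21.

\bibitem[WW21]{WW21} W. Wang and M. M. Wood, \emph{Moments and interpretations of the Cohen--Lenstra--Martinet heuristics}, Comment. Math. Helv. 96 (2021), 339--387.

\end{thebibliography}

\end{document}
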